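# Degenerations of regular centralizers: arbitrary subspaces, and limits beyond abelian ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostant–Wallach and Saito proved that the centralizer of a regular nilpotent element, in a simple Lie algebra of rank $n$, degenerates to every $n$-dimensional abelian ideal of a Borel subalgebra. We strengthen this in two directions. In every type, every subspace of every regular centralizer degenerates to every abelian ideal of the same dimension. In the classical types, the target need not be an ideal: it may be spanned by any $n$ root vectors in an abelian ideal whose roots form a connected set containing a long root. Neither of the last two conditions can be dropped.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra of rank $n$ with adjoint group $G$. Fix a maximal torus and a Borel subgroup $T\subset B$, with Lie algebras $\mathfrak h\subset\mathfrak b$, root system $\Delta$ and Weyl group $W$.

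An element $x$ is *regular* if its centralizer $\mathfrak g^x$ has dimension $n$; we then call $\mathfrak g^x$ a *regular centralizer*. The sum $e$ of the simple root vectors is regular, and $J=\mathfrak g^e$ is the *Jordan subalgebra*. For subspaces of $\mathfrak g$, write $U\rightsquigarrow U'$ ("$U$ degenerates to $U'$") if $U'\in\overline{GU}$ in the Grassmannian. This relation is transitive. Let $C_k\subset\bigwedge^k\mathfrak g$ be the span of the lines $\bigwedge^k\mathfrak a$, over all $k$-dimensional abelian subalgebras $\mathfrak a$.

### Previous results

* Brylinski [Br] proved that abelian ideals of $\mathfrak b$ of dimension $k\le n$ are degenerations of the $k$-dimensional subspaces of $\mathfrak h$ (see the account in [KW1]).
* Kostant and Wallach [KW1, Theorem 1] proved that $\overline{B\mathfrak g^x}$ contains every $n$-dimensional abelian ideal, for every regular $x\in\mathfrak b$. They treat only $k=n$, and remark that they expect similar methods to work for $k<n$.
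* Saito [Sa] proved, type by type, that $J\rightsquigarrow\mathfrak a$ for every $n$-dimensional abelian ideal $\mathfrak a$. He deduced that $\bigwedge^nJ$ generates $C_n$.

In all three results the limits are $B$-fixed points. A related theorem of Bérczi and Svendsen [BS] places all monomial ideals in the curvilinear component of the punctual Hilbert scheme. It yields degenerations of $J\subset\mathfrak{sl}_{n+1}$ that have a cyclic vector in $\mathbb C^{n+1}$.

### New results

**Theorem 1.** *Let $\mathfrak g$ be any simple Lie algebra, $x\in\mathfrak g$ any regular element, and $1\le k\le n$.*

*(a) Every nonzero vector of $\bigwedge^k\mathfrak g^x$ generates the $G$-module $C_k$.*

*(b) For every $k$-dimensional subspace $U\subset\mathfrak g^x$, the closure $\overline{BU}$ contains every $k$-dimensional abelian ideal of $\mathfrak b$.*

This contains the three results listed above, and its case-free proof does not use them. It is new for $k<n$ and non-semisimple $x$, in particular for subspaces of $J$. No genericity is assumed of $U$.

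The second theorem goes beyond $B$-fixed points. Call $\Phi\subset\Delta$ *commutative* if $\mathfrak a_\Phi=\bigoplus_{\alpha\in\Phi}\mathfrak g_\alpha$ is abelian. Call it *connected* if it is not a union of two nonempty mutually orthogonal subsets. In simply laced types all roots count as long.

**Theorem 2.** *Let $\Phi$ be a connected commutative set of roots containing a long root.*

*(a) Let $\mathfrak g$ be of type $A$ or $C$, and $|\Phi|=k\le n$. Then every $k$-dimensional subspace of every regular centralizer degenerates to $\mathfrak a_\Phi$.*

*(b) Let $\mathfrak g$ be of type $B$ or $D$, and $|\Phi|=n$. Suppose that $\Phi$ is linearly independent, or that $\mathfrak a_\Phi$ lies in an abelian ideal of $\mathfrak b$ of any dimension. Then every regular centralizer degenerates to $\mathfrak a_\Phi$.*

We prove (b) under a weaker hypothesis, given in Theorem 5.1.

The roots of an abelian ideal form a connected set containing the highest root. Indeed, any other root $\beta$ of the ideal can be raised to a root $\beta+\alpha$ of the ideal, with $\alpha$ simple. If these two were orthogonal, their sum would be a root, because their difference is.

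Theorem 2 gives many more limits than the ideals. In $\mathfrak{sl}_{n+1}$ the $n$-dimensional abelian ideals correspond to partitions of $n$, so there are $\exp O(\sqrt n)$ of them. Theorem 2 gives a limit of $J$ for every connected bipartite graph with $n$ edges. Two $T$-fixed points in one $G$-orbit are $W$-conjugate. Hence trees alone give at least $(n+1)^{n-1}/(n+1)!=\exp(n-O(\log n))$ non-conjugate limits. Among these only a star can have a cyclic vector.

**Proposition 3.** *(a) If $J\rightsquigarrow\mathfrak a_\Phi$, then $\Phi$ contains a long root.*

*(b) The abelian subalgebra $\langle E_{15},E_{16},E_{25},E_{26},E_{34}\rangle\subset\mathfrak{sl}_6$, which lies in an abelian ideal, is a degeneration of $\mathfrak h$ but not of $J$.*

Thus connectedness cannot be omitted either. We do not claim Theorem 2 for the exceptional types, and we do not know whether types $B$ and $D$ require an extra hypothesis.

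## 2. Proof of Theorem 1

Orthogonal complements and gradients in this section refer to the Killing form. Let $f_1,\dots,f_n$ be homogeneous generators of $\mathbb C[\mathfrak g]^G\cong\mathbb C[\mathfrak h]^W$. For $I=\{i_1<\dots<i_k\}$ put $\nabla f_I=\nabla f_{i_1}\wedge\dots\wedge\nabla f_{i_k}$. Let $\rho$ be the half-sum of the positive roots. We use four classical facts.

**(F1)** (Kostant [K2].) $C_k=\bigoplus_{\mathfrak a}M_{\mathfrak a}$, summed over the $k$-dimensional abelian ideals, where $M_{\mathfrak a}$ is irreducible with highest weight line $\bigwedge^k\mathfrak a$. The highest weights $\lambda_{\mathfrak a}$ are distinct, and $|\lambda_{\mathfrak a}+\rho|$ is independent of $\mathfrak a$.

**(F2)** (Kostant [K1].) Let $x$ be regular. Then $\mathfrak g^x$ is abelian with basis $\nabla f_i(x)$, and the ideal of $\overline{Gx}$ is generated by the $f_i-f_i(x)$. Moreover $x$ is conjugate to an element of $e+\mathfrak b^-$, where $\mathfrak b^-$ is the opposite Borel subalgebra.

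**(F3)** (Solomon [So].) The $\nabla f_I|_{\mathfrak h}$ form a $\mathbb C[\mathfrak h]^W$-basis of the module of $W$-equivariant polynomial maps $\mathfrak h\to\bigwedge^k\mathfrak h$.

**(F4)** (Steinberg; see [GP, Theorem 5.1.4].) The $W$-module $\bigwedge^k\mathfrak h$ is irreducible.

For $k=n$, the relation between the wedge of the gradients and $C_n$ is studied in [KW2]. The main new step here is Lemma 2.2.

**Lemma 2.1.** *If $U\subset\mathfrak g$ is a subspace with $\dim U\le n$, then $gU\cap\mathfrak h^\perp=0$ for some $g\in G$.*

*Proof.* We first show that $\mathcal O\cap\mathfrak h^\perp$ has codimension at least $n$ in each nonzero adjoint orbit $\mathcal O$. Partition this intersection into finitely many strata according to the stabilizer $\mathfrak t=\mathfrak h\cap\mathfrak g^a$ of its point $a$.

Put $d=\dim\mathfrak t$. The centralizer $\mathfrak l$ of $\mathfrak t$ is a Levi subalgebra with centre $\mathfrak t$, and it contains the stratum. So the tangent space to the stratum at $a$ lies in
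$$[\mathfrak g,a]\cap\mathfrak l\cap\mathfrak h^\perp=[\mathfrak l,a]\cap\mathfrak h^\perp .$$
The annihilator of $[\mathfrak l,a]$ in $\mathfrak h$ is $\mathfrak t$, so this space has codimension $n-d$ in $[\mathfrak l,a]$. It remains to show that $\operatorname{ad}a$ has rank at least $d$ on $\mathfrak g/\mathfrak l$.

We have $0\neq a\in[\mathfrak l,\mathfrak l]$. By the definition of $\mathfrak t$, the element $a$ has a nonzero component in every simple factor of $\mathfrak l$. Choose simple roots for which $\mathfrak l$ is standard. Add the $d$ missing nodes of the Dynkin diagram one at a time, each adjacent to a node already present. This gives Levi subalgebras $\mathfrak l=\mathfrak l_0\subset\dots\subset\mathfrak l_d=\mathfrak g$.

The ideal of $\mathfrak l_i$ generated by $a$ is $[\mathfrak l_i,\mathfrak l_i]$, which acts nontrivially on $\mathfrak l_{i+1}/\mathfrak l_i$. Hence $a$ acts nontrivially on each of these $d$ quotients, and the codimension bound follows.

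Consequently $\{(g,[a])\in G\times\mathbb P(U):ga\in\mathfrak h^\perp\}$ has dimension at most $(\dim G-n)+(n-1)$. It therefore does not project onto $G$. ∎

Fix a $k$-dimensional abelian ideal $\mathfrak a$. Put $M=M_{\mathfrak a}$ and $\lambda=\lambda_{\mathfrak a}$, and let $\pi:C_k\to M$ be the projection.

A non-highest weight $\mu$ of any summand of $C_k$ satisfies $|\mu+\rho|<|\lambda+\rho|$, by (F1). Thus the $\lambda$-weight space of $C_k$ is $\bigwedge^k\mathfrak a$. By the Cauchy–Schwarz inequality,
$$(\mu,\lambda+\rho)<(\lambda,\lambda+\rho)\qquad\text{for every weight }\mu\ne\lambda\text{ of }C_k. \tag{1}$$

Let $\ell$ be the linear form on $C_k$ giving the $\lambda$-component. Up to a scalar it is the pairing with $\bigwedge^k\mathfrak a^-$, where $\mathfrak a^-$ is the sum of the root spaces opposite to those of $\mathfrak a$. Since $M$ is irreducible,
$$\pi(\omega)\neq0\iff \ell(g\omega)\ne0\text{ for some }g\in G. \tag{2}$$

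**Lemma 2.2.** *For every regular $x$, the map $\pi$ is injective on $\bigwedge^k\mathfrak g^x$.*

*Proof.* By Lemma 2.1, the pairing of $\mathfrak a^-$ with some conjugate of $\mathfrak h$ has rank $k$. So $\pi$ is nonzero on $\bigwedge^k\mathfrak h$ by (2), and injective there by (F4). Choose an $N_G(T)$-equivariant linear map $\sigma:M\to\bigwedge^k\mathfrak h$ such that $\sigma\pi$ is the identity on $\bigwedge^k\mathfrak h$.

Let $\omega\in\bigwedge^k\mathfrak g^x$. By (F2), $\omega=\Omega(x)$, where $\Omega=\sum_Ic_I\nabla f_I$ has constant coefficients $c_I$. The equivariant map $\Omega$ takes values in $C_k$ on the regular set, hence everywhere.

Suppose $\pi(\omega)=0$. Then $\pi\Omega$ vanishes on $Gx$, so by (F2)
$$\pi\Omega=\sum_i\bigl(f_i-f_i(x)\bigr)\Psi_i$$
for polynomial maps $\Psi_i:\mathfrak g\to M$. Applying the Reynolds operator, we may assume that the $\Psi_i$ are equivariant. Restrict to $\mathfrak h$ and apply $\sigma$:
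$$\sum_Ic_I\nabla f_I|_{\mathfrak h}=\sum_i\bigl(f_i-f_i(x)\bigr)\,\sigma\Psi_i|_{\mathfrak h}.$$

Expand the $W$-equivariant maps $\sigma\Psi_i|_{\mathfrak h}$ in the basis (F3). Each constant $c_I$ then lies in the proper ideal of $\mathbb C[\mathfrak h]^W$ generated by the $f_i-f_i(x)$. Hence all $c_I$ vanish, and $\omega=0$. ∎

Part (a) of Theorem 1 follows, because $C_k$ is multiplicity free.

For (b), Lemma 2.2 and (2) give $g\in G$ such that $\ell$ is nonzero on $\bigwedge^k gU$. Let $\tau$ be a cocharacter of $T$ corresponding to a positive multiple of $\lambda+\rho$. By (1), $\tau(t)gU\to\mathfrak a$ as $t\to\infty$. Thus $\mathfrak a\in\overline{GU}$.

Since $G/B$ is complete, $\overline{GU}=G\cdot\overline{BU}$. So $\overline{BU}$ meets the flag variety $G\mathfrak a$ in a nonempty closed $B$-stable set. By Borel's fixed point theorem this set contains the unique $B$-fixed point of $G\mathfrak a$, which is $\mathfrak a$. ∎

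## 3. Tools for Theorem 2

In type $A$ the algebra $J$ has basis $e,e^2,\dots,e^n$. In type $C$ it has basis $e,e^3,\dots,e^{2n-1}$. In these two types let $J^{(k)}$ be the span of the last $k$ basis vectors.

**Lemma 3.1.** *Every regular centralizer degenerates to $J$. In types $A$ and $C$, every $k$-dimensional subspace $U$ of a regular centralizer degenerates to $J^{(k)}$.*

*Proof.* Let $\rho^\vee(t)\in T$ act on $\mathfrak g_\alpha$ by $t^{\operatorname{ht}\alpha}$. By (F2) we may assume $U\subset\mathfrak g^x$ with $x\in e+\mathfrak b^-$. Then $t^{-1}\rho^\vee(t)x\to e$ as $t\to\infty$. Hence $\lim\rho^\vee(t)U$ is a $\rho^\vee$-stable subspace of $J$. Taking $U=\mathfrak g^x$ proves the first assertion.

In types $A$ and $C$, such a subspace is spanned by powers of $e$. Among the degenerations of $U$ spanned by powers of $e$, choose $U'$ with the largest sum of exponents. Put $d=1$ in type $A$ and $d=2$ in type $C$. If $U'\ne J^{(k)}$, there is an $i$ with $e^i\in U'$ and $e^{i+d}\notin U'$.

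Choose $g\in G$ carrying $e$ to the regular nilpotent element $e+e^{1+d}$. It acts unitriangularly on $J$ and sends $e^i$ to $e^i+ie^{i+d}+\cdots$. So $gU'\neq U'$, and $\bigwedge^kgU'$ has a component of higher degree than $\bigwedge^kU'$. Then $\lim\rho^\vee(t)gU'$ has a larger sum of exponents, a contradiction. ∎

**Admissible tuples.** Put $U_0=J^{(k)}$ in types $A,C$ and $U_0=J$ in types $B,D$. Call a finite tuple in $\mathfrak g$ *admissible* if some member of $\overline{GU_0}$ contains all its entries. By Lemma 3.1, it suffices to prove that a basis of $\mathfrak a_\Phi$ is admissible. We use two properties.

**(A1)** Admissibility is a closed condition, since $\overline{GU_0}$ is projective. It is preserved by $G$ and by rescaling individual entries. For $\mathfrak g=\mathfrak{so}(V)$ it is preserved by all of $O(V)$, since the regular nilpotent elements form a single $G$-orbit.

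**(A2)** Let $\mathfrak g=\bigoplus\mathfrak g_j$ be the grading defined by a cocharacter $\tau$. The subspace $\lim_{t\to\infty}\tau(t)U_0$ contains the $\mathfrak g_j$-component of each element of $U_0\cap\mathfrak g_{\le j}$, for every $j$.

**Attaching a line.** The following device is an elementary form of the bubbling of rational curves in the theory of stable maps. Let $p(z)\neq0$ be a vector-valued polynomial, $v\ne0$ a vector and $c\in\mathbb C$. To *attach $v$ at $c$* is to replace $p$ by
$$\tilde p(z)=(z-c)p(z)+\varepsilon v,\qquad \varepsilon\ne0\text{ small}.$$
This raises the degree by one, keeps the leading coefficient, and gives $[\tilde p(c)]=[v]$ in projective space. If $z\neq c$ and $p(z)\ne0$, then $[\tilde p(z)]\to[p(z)]$ as $\varepsilon\to0$.

In each construction below we fix arbitrarily small open neighbourhoods of finitely many target points $[v]$. We write $w\approx v$ if $w\ne0$ and $[w]$ lies in the neighbourhood of $[v]$. Attaching at $c$, with $\varepsilon$ small enough, preserves any finite list of such conditions on values of $p$ at points other than $c$.

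## 4. Types A and C

### Type A

Here $\mathfrak a_\Phi$ is spanned by $k$ matrix units $E_{ij}=v_i\otimes v_j^*$. Since they commute, no index is both a row index and a column index. By connectedness we can order them so that each after the first shares a row or a column with an earlier one. Let $P_0$ be the span of the $v_i$ that occur, and $Q_0$ the span of the $v_j^*$ that occur.

We construct $p\in P_0[z]$ and $q\in Q_0[z]$ with $\deg p+\deg q=k-1$, and a point $c_{ij}$ for each unit, such that
$$p(c_{ij})\approx v_i,\qquad q(c_{ij})\approx v_j^*. \tag{3}$$

For the first unit take $p$ and $q$ constant. Suppose the next unit $E_{ij}$ shares its column with an earlier one. The set of $c$ with $q(c)\approx v_j^*$ is then open and nonempty. Choose $c_{ij}$ in it, different from all earlier points, and attach $v_i$ to $p$ at $c_{ij}$. If the unit shares a row instead, exchange the roles of $p$ and $q$. This gives (3).

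Put $a=\deg p+1$ and $b=\deg q+1$, so that $a+b=k+1\le n+1$. When the neighbourhoods are small, the values of $p$ span $P_0$, so $\dim P_0\le a$. Likewise $\dim Q_0\le b$. After permuting the basis we may assume
$$P_0\subset P=\langle v_1,\dots,v_a\rangle,\qquad Q_0\subset Q=\langle v^*_{n+2-b},\dots,v^*_{n+1}\rangle .$$

Give the first $a$ basis vectors weight $1$, the last $b$ weight $-1$, and the others weight $0$. The top graded piece of $\mathfrak g$ is the block $P\otimes Q$. The basis $e^{n+1-k},\dots,e^n$ of $J^{(k)}$ projects to the $k$ diagonals of this block. Their span contains $p_0(c)\otimes q_0(c)$ for every $c$, where
$$p_0=\sum_{i\le a}z^{i-1}v_i,\qquad q_0=\sum_{j\ge n+2-b}z^{n+1-j}v_j^* .$$

The $GL(P)\times GL(Q)$-orbit of $(p_0,q_0)$ is dense among pairs of polynomials of degrees $<a$ and $<b$. By (A2) and (A1), the tuple $\bigl(p(c_{ij})\otimes q(c_{ij})\bigr)$ is therefore admissible. Shrinking the neighbourhoods in (3) and using (A1) again shows that the tuple $(E_{ij})$ is admissible. ∎

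### Notation for the other classical types

Let $V$ be the defining representation, with its form $\langle\ ,\ \rangle$. Identify $X\in\mathfrak g$ with the bilinear form $\langle Xf,g\rangle$ on $V$. Then $\mathfrak{sp}(V)=S^2V$ and $\mathfrak{so}(V)=\bigwedge^2V$, where $vw$ and $v\wedge w$ denote respectively the forms
$$\langle v,f\rangle\langle w,g\rangle\pm\langle w,f\rangle\langle v,g\rangle .$$

For an isotropic subspace $L$ of dimension $m$, write $V=L\oplus V_0\oplus F$. Here $F$ is isotropic and dual to $L$, and $V_0=(L\oplus F)^\perp$. The group $GL(L)$ acts by isometries preserving this decomposition.

Give the three summands weights $1,0,-1$. The top piece $\mathfrak g_2$ is $S^2L$ or $\bigwedge^2L$. The $\mathfrak g_2$-component of $X$ is the restriction of $\langle Xf,g\rangle$ to $F$. If it vanishes, then the $\mathfrak g_1$-component of $X$ is the induced map $F\to F^\perp/F=V_0$.

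By Witt's theorem we may use any model of the pair $(V,F)$. In our models $F$ is identified with $\mathbb C[z]_{<m}$, the polynomials of degree $<m$. Define $p_0\in L[z]_{<m}$ by $\langle p_0(c),f\rangle=f(c)$. Its coefficients are a basis of $L$, so
$$GL(L)\,p_0\ \text{ is dense in }\ L[z]_{<m}. \tag{4}$$
We write $[z^j]h$ for the coefficient of $z^j$ in $h$, and put $p_\infty=[z^{m-1}]p$.

### Type C

If some $\epsilon_i$ occurred with opposite signs in two roots of $\Phi$, their sum would be a root or zero. So, after sign changes in $W$, the space $\mathfrak a_\Phi$ is spanned by products $v_iv_j$, where $v_i$ has weight $\epsilon_i$. The pairs $ij$ are the $k$ edges of a connected graph with a loop. This graph has at most $k$ vertices, so the $v_i$ that occur lie in an isotropic space $L$ of dimension $m=k$.

Take $V=\mathbb C[z]/(z^{2n})$ with $\langle f,g\rangle=[z^{2n-1}]f(z)g(-z)$. Let $e$ be multiplication by $z$, and let $F=\mathbb C[z]_{<k}$, which is isotropic. The basis of $J^{(k)}$ restricts on $F$ to the forms $[z^{2j}]f(z)g(-z)$ with $0\le j<k$. Their span contains $f(c)g(-c)+f(-c)g(c)$, which is $p_0(c)p_0(-c)$.

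By (A1), (A2) and (4), every tuple of vectors $p(c)p(-c)$ formed from a single $p\in L[z]_{<k}$ is admissible. It remains to find $p$ of degree $k-1$ such that each edge $ij$ has a point $c$ with $p(c)\approx v_i$ and $p(-c)\approx v_j$.

Start with a loop $ii$, the constant polynomial $v_i$, and $c=1$. Add the other edges in an order in which each new edge $ij$ has its endpoint $j$ on an earlier edge. The set of $c$ with $p(-c)\approx v_j$ is then open and nonempty. Choose $c\neq0$ in it, different from the earlier points and their negatives, and attach $v_i$ at $c$.

After $k-1$ steps we have the required $p$. Shrinking the neighbourhoods and applying (A1) proves Theorem 2(a). ∎

## 5. Types B and D

### A normal form

Let $\Phi$ be connected and commutative, with $|\Phi|=n$. Call an index $j$ *double* if $\Phi$ contains roots $\epsilon_j+a$ and $-\epsilon_j+b$. Here $a$ and $b$ have the form $\pm\epsilon_i$ with $i\neq j$, or may be $0$ in type $B$.

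Since $a+b\notin\Delta\cup\{0\}$, we must have $a=b\ne0$. So a double index $j$ occurs in exactly two roots, $a\pm\epsilon_j$, and the index of $a$ is not double. In type $B$, the set $\Phi$ contains at most one short root, and its index is not double.

After sign changes in $O(V)$, all other indices occur only with a plus sign. For each double $j$, choose an orthonormal basis of the plane in $V$ with weights $\pm\epsilon_j$. Then $\mathfrak a_\Phi$ has a basis
$$v_i\wedge v_j\quad(ij\text{ an edge of }\Gamma),\qquad v_{i_l}\wedge u_l\quad(1\le l\le r). \tag{5}$$
Here $\Gamma$ is a connected simple graph with $n-r$ edges, whose vertices are the non-double indices that occur. The vector $v_i$ has weight $\epsilon_i$. The $u_l$ are orthonormal and orthogonal to all these $v_i$.

Call $i_1,\dots,i_r$ the *marked* vertices. In type $D$ each marked vertex appears at least twice in this list. A *trail* is a walk with no repeated edge; it may consist of a single vertex.

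**Theorem 5.1.** *If some trail in $\Gamma$ visits all marked vertices, then $J\rightsquigarrow\mathfrak a_\Phi$.*

The hypothesis holds whenever there are at most two marked vertices. So Theorem 2(b) follows from Theorem 5.1 and Lemma 3.1, once we check that its hypotheses allow at most one. Suppose $i\neq j$ are both marked.

* Both $\epsilon_i$ and $\epsilon_j$ lie in the span of the roots of $\Phi$ that are not edges. The alternating sum of the edges along a path from $i$ to $j$ is $\epsilon_i\pm\epsilon_j$. So $\Phi$ is linearly dependent.
* Suppose $\mathfrak a_\Phi$ lies in an ideal of a Borel subalgebra containing $\mathfrak h$. We may assume that $\epsilon_i-\epsilon_j$ is positive. If $i_l=j$, the ideal contains $v_j\wedge u_l$, and hence $v_i\wedge u_l$. Their bracket is $\pm v_i\wedge v_j\neq0$, so the ideal is not abelian.

### The curve

**Lemma 5.2.** *Let $\Gamma'$ be a connected simple graph with $m-1$ edges, whose vertices label independent vectors $v_i\in L$. Let $j_0,\dots,j_t$ be a trail in it. There is $p\in L[z]$ of degree $m-1$ such that:*

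1. *$p_\infty=v_{j_0}$ and $p(0)\approx v_{j_t}$;*
2. *each edge $ij$ has a point $c\neq0$ with $p(c)\wedge p(-c)\approx v_i\wedge v_j$;*
3. *each vertex $i$ has a point $c\ne0$ with $p(c)\approx v_i$, and also $p(-c)\approx v_i$ if $i$ is on the trail.*

*Proof.* Shrink the neighbourhoods of the $[v_j]$ so that $w\approx v_j$ implies $v_i\wedge w\approx v_i\wedge v_j$ for each edge $ij$.

Start with $p=v_{j_0}$, and attach $v_{j_1},\dots,v_{j_t}$ successively at $0$. Before step $h$, the vector $p(0)$ is a nonzero multiple of $v_{j_{h-1}}$. After it,
$$\tilde p(0)=\varepsilon v_{j_h},\qquad \tilde p(c)\wedge\tilde p(-c)=2\varepsilon c\;p(0)\wedge v_{j_h}+O(c^2).$$
Once $\varepsilon$ is fixed, a small $c\neq0$ therefore serves for both the new edge and the vertex $j_h$. The earlier conditions in 2 and 3 persist, since they concern nonzero points.

Now add the remaining edges in an order in which each new edge $ij$ has an endpoint $j$ already reached. Choose $c\ne0$ with $p(-c)\approx v_j$, different from the earlier points and their negatives, and attach $v_i$ at $c$. This point serves for the edge $ij$, and also for the vertex $i$ if $i$ is new. All earlier conditions, including 1, persist. ∎

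### Proof of Theorem 5.1 when $r>0$

Put $m=n-r+1$. The graph $\Gamma$ has $m-1$ edges, so it has at most $m$ vertices. Choose an isotropic space $L$ of dimension $m$ containing its vectors $v_i$.

For $Y=(Y_l)\in\mathfrak g_1^r=\operatorname{Hom}(F,V_0)^r$, let $\gamma(Y)$ be the matrix of bilinear forms $\gamma_{ll'}(f,g)=\langle Y_lf,Y_{l'}g\rangle$ on $F$. Let $\mathcal R$ be the set of pairs
$$(H,S)\in\bigl(\textstyle\bigwedge^2L\bigr)^{m-1}\times(S^2L)^r$$
for which there is an admissible tuple $(H,Y)$ with $\gamma(Y)=\operatorname{diag}(S_1,\dots,S_r)$. It is stable under $GL(L)$, under rescaling entries, and under permuting the $S_l$.

*The set $\mathcal R$ is closed.* By (A1), the admissible pairs $(H,Y)$ form a closed $O(V_0)$-stable set. By the first fundamental theorem for the orthogonal group [We], the entries of $H$ and $\gamma(Y)$ generate the ring of $O(V_0)$-invariants. The quotient map of a reductive group sends closed invariant sets to closed sets, and the claim follows.

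Put $s=r-1$ in type $B$ and $s=r-2$ in type $D$.

**Lemma 5.3.** *For all $p\in L[z]_{<m}$ and all complex numbers $z_1,\dots,z_{m-1},c_1,\dots,c_s$, the set $\mathcal R$ contains the pair*
$$H=\bigl(p(z_h)\wedge p(-z_h)\bigr)_h,\qquad S=\bigl(p_\infty^2,\ p(c_1)p(-c_1),\dots,p(c_s)p(-c_s)\bigr),$$
*where in type $D$ the tuple $S$ has the additional entry $p(0)^2$.*

*Proof.* By (4) and closedness, we may assume that $p=p_0$ and that the $c_l^2$ are distinct and nonzero. Put
$$N=m+s,\qquad \psi=\prod_{l=1}^s(z^2-c_l^2),\qquad A=\mathbb C[z]/(z^{2N+1}),$$
and define
$$\langle f,g\rangle=[z^{2N}]\,f(z)g(-z)\psi(z).$$
This form on $A$ is symmetric and nondegenerate, and multiplication by $z$ is skew.

In type $B$ we have $N=n$. Take $V=A$ and $e=z$. Then $J$ consists of the odd elements of $A$.

In type $D$ we have $N=n-1$. Take the orthogonal sum $V=A\oplus\mathbb Cu$ with $\langle u,u\rangle=1$, and let odd elements of $A$ act as zero on $u$. Then $e=z$ is regular, and $J$ is spanned by the odd elements and $Z=z^{2N}\wedge u$.

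Let $F=\mathbb C[z]_{<m}$. For $f,g\in F$ the polynomial $h=f(z)g(-z)\psi(z)$ has degree at most $2N-2$, so $F$ is isotropic. For odd $j$ with $1\le j\le 2m-3$, the element $\psi^{-1}z^{2N-j}\in J$ restricts on $F$ to $[z^j]f(z)g(-z)$. The span of these forms contains every $p_0(c)\wedge p_0(-c)$.

Next consider the elements
$$X_0=z,\qquad X_l=\frac z{z^2-c_l^2}\quad(1\le l\le s)$$
of $J$. Each $X_lh$ is a polynomial of degree $<2N$, so the $\mathfrak g_2$-component of $X_l$ vanishes. The Gram matrix of the $\mathfrak g_1$-components has entries
$$\langle X_lf,X_{l'}g\rangle=-[z^{2N}]\,X_lX_{l'}h .$$
There are three cases.

* If $l\ne l'$, then $X_lX_{l'}h$ is a polynomial of degree $<2N$, and the entry is zero.
* If $l=l'=0$, the entry is $-[z^{2N-2}]h$, a nonzero multiple of $(p_0)_\infty^2$.
* If $l=l'\ge1$, the differential $X_l^2h\,z^{-2N-1}dz$ is regular on $\mathbb P^1$ away from $0$ and $\pm c_l$, with at most simple poles at $\pm c_l$. Put $\psi_l=\psi/(z^2-c_l^2)$. By the residue theorem the entry is
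$$\tfrac12\,c_l^{-2N}\psi_l(c_l)\bigl(f(c_l)g(-c_l)+f(-c_l)g(c_l)\bigr),$$
a nonzero multiple of $p_0(c_l)p_0(-c_l)$.

In type $D$ we also have $Zf=\psi(0)f(0)u$ for $f\in F$. So $Z$ has zero $\mathfrak g_2$-component. It adds to the Gram matrix one diagonal entry, a nonzero multiple of $p_0(0)^2$, and no off-diagonal entries. Now (A2) proves the lemma. ∎

Shorten the trail so that its ends $j_0$ and $j_t$ are marked, and take $p$ from Lemma 5.2. Apply Lemma 5.3 with the points $z_h$ supplied by property 2. Assign the entries of $S$ to the marks $i_1,\dots,i_r$ as follows.

* Use $p_\infty^2$ for one mark at $j_0$.
* In type $D$, use $p(0)^2$ for a different mark at $j_t$. This is possible even if $j_t=j_0$.
* Use the points supplied by property 3 for all other marks.

Shrink the neighbourhoods and rescale. Since $\mathcal R$ is closed, we obtain an admissible tuple $(H,Y)$ in which $H$ lists the vectors $v_i\wedge v_j$ of (5), and
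$$\langle Y_lf,Y_{l'}g\rangle=\delta_{ll'}\,\langle v_{i_l},f\rangle\langle v_{i_l},g\rangle . \tag{6}$$

Choose $f_l\in F$ with $\langle v_{i_l},f_l\rangle=1$, and put $u_l'=Y_lf_l$. By (6) the $u_l'$ are orthonormal. Write $Y_lf=\langle v_{i_l},f\rangle u'_l+Y'_lf$. Again by (6), the images of the $Y_l'$ span a totally isotropic subspace of the nondegenerate space $V_0\cap\{u'_1,\dots,u'_r\}^\perp$.

A one-parameter subgroup of the orthogonal group of this space contracts that subspace to $0$, and it fixes $L$ and the $u_l'$. By (A1), the tuple formed by $H$ and the $v_{i_l}\wedge u_l'$ is admissible. By Witt's theorem, an element of $O(V)$ fixes $v_i$ for each vertex $i$ and sends each $u'_l$ to $u_l$. Hence (5) is admissible.

### Proof of Theorem 5.1 when $r=0$

Let $L$ be an isotropic space of dimension $m=n$ containing the $v_i$. We claim that, for every $p\in L[z]_{<n}$, any tuple consisting of $p_\infty\wedge p(0)$ and vectors $p(c)\wedge p(-c)$ is admissible. By (4) and (A1), we may assume $p=p_0$.

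In type $B$, use the model of Lemma 5.3 with $s=0$. Here $V_0=\mathbb Cu$ for a unit vector $u$. The limit in (A2) contains all the vectors $p(c)\wedge p(-c)$, together with $p_\infty\wedge u$. The automorphism $\exp\bigl(t\operatorname{ad}(p(0)\wedge u)\bigr)$ fixes the former. It sends the latter to $p_\infty\wedge u\pm t\,p_\infty\wedge p(0)$. Letting $t\to\infty$ proves the claim.

In type $D$, use $V=A\oplus\mathbb Cu$ with $N=n-1$ and $\psi=1$. Write $f_\infty=[z^{n-1}]f$, and embed $\mathbb C[z]_{<n}$ in $V$ by
$$f\mapsto f+\iota f_\infty u,\qquad \iota^2=(-1)^n .$$
The image $F$ is isotropic. The odd powers of $z$ restrict on $F$ to the odd coefficients of $f(z)g(-z)$, whose span contains every $p(c)\wedge p(-c)$. The element $Z$ restricts to
$$\iota\bigl(f(0)g_\infty-f_\infty g(0)\bigr)=\iota\,p(0)\wedge p_\infty .$$
So (A2) proves the claim.

Now $\Gamma$ has $n$ edges and at most $n$ vertices, so it contains a cycle. Delete one edge $j_0j_t$ of the cycle. Apply Lemma 5.2 to the remaining connected graph, with the rest of the cycle as the trail.

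As the neighbourhoods shrink, the line through $p_\infty\wedge p(0)$ tends to the line through $v_{j_0}\wedge v_{j_t}$. Property 2 supplies the other edges. By (A1), the tuple (5) is admissible. This completes the proofs of Theorems 5.1 and 2. ∎

## 6. Proof of Proposition 3

**(a)** Let $\mathcal M\subset\mathbb P(\mathfrak g)$ be the closed orbit of the highest root line. It meets $\mathbb P(J)$, hence it meets $\mathbb P(\mathfrak a_\Phi)$. The intersection is closed and $T$-stable, so it contains a $T$-fixed point. The $T$-fixed points of $\mathcal M$ are the long root lines.

For example, $\{\epsilon_1+\epsilon_2,\ \epsilon_2+\epsilon_3,\ \epsilon_1+\epsilon_3\}$ is connected and commutative in type $C_3$, but it does not give a limit of $J$.

**(b)** Put $K=\langle E_{15},E_{16},E_{25},E_{26}\rangle$, $E=E_{34}$ and $\mathfrak a=K\oplus\mathbb CE$. Apply Theorem 2(a) to the copy of $\mathfrak{sl}_5$ on the indices other than $3$. It gives $\mathfrak h\rightsquigarrow K\oplus\mathbb C(E_{33}-I/6)$. Applying $\exp(t\operatorname{ad}E)$ and letting $t\to\infty$ gives $\mathfrak h\rightsquigarrow\mathfrak a$.

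Suppose that $J\rightsquigarrow\mathfrak a$. Then there are regular nilpotent matrices $e_\nu$ whose commutative associative algebras $A_\nu=\mathbb C[e_\nu]$ converge to $A=\mathbb CI\oplus\mathfrak a$.

For a rank-one matrix $R$, let $\mathcal T_R$ be the tangent space at $R$ to the cone of rank-one matrices. The space $\mathcal T_E$ consists of the matrices supported in the union of row $3$ and column $4$. Thus
$$A\cap\mathcal T_E=\mathbb CE. \tag{7}$$

Let $\Sigma$ be the manifold of rank-one matrices with $(3,4)$-entry $1$. Fix a compact neighbourhood of $E$ in $\Sigma$ that meets $A$ only in $E$. In it, choose $R_\nu$ at minimal Hermitian distance $\delta_\nu$ from $A_\nu$. Then $R_\nu\to E$ and $\delta_\nu\to0$.

We have $\delta_\nu>0$ for large $\nu$. Indeed, if $\delta_\nu=0$, then $R_\nu\in\mathbb Ce_\nu^5$, and both $e_\nu^4$ and $e_\nu^5$ lie in $A_\nu\cap\mathcal T_{R_\nu}$. By (7) this happens only finitely often.

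Write the point of $A_\nu$ nearest to $R_\nu$ as $F_\nu=R_\nu+\delta_\nu D_\nu$. By minimality, the unit vector $D_\nu$ is orthogonal to $A_\nu$ and to the tangent space of $\Sigma$ at $R_\nu$. Pass to a subsequence with $D_\nu\to D$. Since $E\in A$, the unit vector $D$ is orthogonal to $A+\mathcal T_E$. We derive two conditions on $D$.

First, $R_\nu^2=(\operatorname{tr}R_\nu)R_\nu$ and $\operatorname{tr}R_\nu\to0$. Therefore $\delta_\nu^{-1}\bigl(F_\nu^2-(\operatorname{tr}R_\nu)F_\nu\bigr)\in A_\nu$ tends to $ED+DE$. By (7), $ED+DE\in\mathbb CE$. So row $4$ and column $3$ of $D$ vanish off the diagonal.

Second, let $\kappa\in K$, and choose $\kappa_\nu\in A_\nu$ tending to $\kappa$. From $[\kappa_\nu,F_\nu]=0$ we get $[\kappa_\nu,D_\nu]\in\mathcal T_{R_\nu}$, and hence $[\kappa,D]\in\mathcal T_E$. Taking for $\kappa$ the four matrix units in $K$, we find:

* rows $5$ and $6$ of $D$ vanish outside the diagonal and column $4$;
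* columns $1$ and $2$ of $D$ vanish outside the diagonal and row $3$;
* $D_{11}=D_{22}=D_{55}=D_{66}$.

Together these conditions give $D\in\mathbb CI+K+\mathcal T_E=A+\mathcal T_E$, a contradiction. ∎
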